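\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Semiconvexity and dense kinks of aggregate saving in the Aiyagari model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether stationary aggregate saving in the Bewley--Huggett--Aiyagari model, with isoelastic utility and finitely many income states, is a differentiable function of the interest rate. It is always locally Lipschitz and semiconvex, so it has a second order expansion almost everywhere. However, for every risk aversion and every nondegenerate income process with positive transition probabilities, it has a dense set of kinks in an interval of interest rates ending at the rate of time preference. At no point of that interval does it have Taylor expansions of all orders. Adding a transitory income shock with a smooth density makes it infinitely differentiable. We also deduce that stationary equilibria are finite in number for almost every depreciation rate.
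\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the forward-backward system
\begin{equation}\label{system}
\begin{cases}
\begin{array}{lll}
(i)& c_i(x)=\min\big\{x,\,Q_i\big(x-c_i(x)\big)\big\}, \qquad\qquad & x>0,\ 1\le i\le n,\\[3pt]
(ii)& g_i(a)=Ra+y_i-c_i(Ra+y_i), & a\ge0,\ 1\le i\le n,\\[3pt]
(iii)& \mu_j=\sum_i P_{ij}\,(g_i)_\#\mu_i, & 1\le j\le n,\\[3pt]
(iv)& \sum_i\mu_i\big([0,\infty)\big)=1,
\end{array}
\end{cases}
\end{equation}
for positive functions $c_i$ and nonnegative measures $\mu_i$, where
\begin{equation}\label{def:Q}
Q_i(a):=\frac1\lambda M_i\Big(\big(c_j(Ra+y_j)\big)_j\Big),\qquad
M_i(z):=\Big(\sum_jP_{ij}z_j^{-\gamma}\Big)^{-1/\gamma},\qquad \lambda:=(\beta R)^{1/\gamma}.
\end{equation}
The fixed data are a number $\gamma>0$, a stochastic matrix $P$ with $p:=\min_{i,j}P_{ij}>0$, and numbers $0<y_1\le\dots\le y_n$ with $y_1<y_n$. The parameter $\theta=(\beta,R)$ ranges over
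\[
\Theta:=\{(\beta,R):0<\beta<1,\ 0<R<1/\beta\},
\]
so that $\lambda\in(0,1)$.

System \eqref{system} is the standard incomplete markets model of Bewley \cite{Bewley}, Huggett \cite{Huggett} and Aiyagari \cite{Aiyagari}. A household has marginal utility $c^{-\gamma}$ and discount factor $\beta$. Its income $y_i$ follows a Markov chain with transition matrix $P$. It can save at the gross interest rate $R$, and it cannot borrow. Equation (i) is the Euler equation for consumption as a function of cash on hand $x$, equation (ii) gives next period's assets, and (iii)--(iv) describe the stationary distribution of assets and income. Market clearing involves the households only through \emph{aggregate saving},
\begin{equation}
A(\theta):=\sum_i\int_0^\infty a\,d\mu_i(a).
\end{equation}

Existence and uniqueness for the household problem are established in \cite{LS,MST}. Widely used methods for solving such models rest on expanding aggregates around a steady state, either to first order \cite{Reiter,BKM,ABRS} or to any order \cite{BBEG}. The simplest expansion of this kind is
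\begin{equation}\label{taylor}
A(\beta,R+h)=A(\beta,R)+hA^{(1)}+\frac{h^2}{2}A^{(2)}+\cdots.
\end{equation}
These methods are applied to a discretized model, or are derived under smoothness assumptions; see \cite{Childers} for a rigorous analysis of linearization under regularity conditions. For the exact model \eqref{system}, even \eqref{taylor} is in doubt. The borrowing constraint puts kinks in individual decision rules \cite{CHK}, and the question is whether averaging over a continuum of households removes them.

We show that it does not. The function $A$ is locally semiconvex, which justifies \eqref{taylor} to second order at almost every $R$. But its derivative jumps on a dense subset of an interval $(R_0,1/\beta)$, and at every point of this interval \eqref{taylor} breaks down at some finite order. This happens for all data satisfying the assumptions above; see Theorem \ref{thm:main}. The cause is the discreteness of income: an arbitrarily small transitory shock with a smooth density makes $A$ of class $C^\infty$.

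The proof rests on three estimates. The first is a one-sided bound on second differences, in $\theta$, of the assets held after any income history. It is uniform in the history, and it prevents kinks that come from different histories from cancelling. The second shows that histories of length about $m$ bring a household within $O(\lambda^m)$ of the asset level at which the constraint starts to bind. The third shows that such a household crosses this level with positive speed as the parameter increases. The last estimate is the delicate one when $\gamma>1$, since saving need not increase with $R$. We obtain it from households that first become very rich and then run down their wealth.

As far as we know, continuity is the only regularity of $A$ that has been proved in general. A\c{c}{\i}kg\"oz \cite{Acikgoz} established it in his proof of existence of stationary equilibria. For the continuous time model of \cite{AHLLM}, continuity is proved in \cite{Hofer}. Light \cite{Light} showed that saving increases with $R$ when $\gamma\le1$, and deduced uniqueness of equilibrium. Uniqueness fails in general, as was found numerically by Walsh and Young \cite{WY} and proved by Walsh \cite{Walsh}. This raises the question of whether equilibria are at least generically finite in number, as in Debreu's theorem \cite{Debreu}. Continuity is too weak for that conclusion, which we obtain in Corollary \ref{cor:eq}. We use the concavity of the consumption function, which is due to Carroll and Kimball \cite{CK}, and linear bounds on it of a familiar type \cite{MST,MT}; proofs are included. Dense kinks of one sign also occur for the time constant of first-passage percolation \cite{KRS}.

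After fixing notation we state the results. Section \ref{sec:apriori} contains the estimates. Section \ref{sec:abstract} gives an abstract criterion for the existence of kinks, and Section \ref{sec:proofs} proves the main results. Two lemmas on the consumption function are proved in Appendix \ref{app}.

\subsection{Notation}

We display the parameter only when it varies. Write
\[
s_i(x):=x-c_i(x),\qquad e_i(a):=c_i(Ra+y_i),\qquad x_i^*:=Q_i(0),\qquad a^*:=\frac{x_1^*-y_1}{R}.
\]
Equations (i) and (ii) of \eqref{system} give
\begin{equation}\label{euler}
e_i(a)+g_i(a)=Ra+y_i,\qquad e_i(a)\le Q_i\big(g_i(a)\big)\ \text{ with equality if }g_i(a)>0.
\end{equation}
A household with the lowest income saves nothing exactly when $a\le a^*$. We denote by $\Sigma$ the support of $\sum_i\mu_i$. Each $g_i$ is a contraction (Lemma \ref{lem:basic}), and $\bar a$ is the largest of the fixed points of $g_1,\dots,g_n$.

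The letters $C$ and $k$ stand for large and small positive constants, which may change from line to line. A function $f$ is \emph{semiconvex} if $f+C|\cdot|^2$ is convex for some $C$. In one variable such a function has one-sided derivatives, and the jump $[f'](r):=f'_+(r)-f'_-(r)$ is nonnegative. A \emph{kink} is a point where the jump is positive. We say that $f$ has an \emph{expansion with remainder $O(h^N)$} at $r$ if $f(r+h)=f_0(h)+O(|h|^N)$ as $h\to0$ for some polynomial $f_0$. Finally,
\[
D_+f(r):=\liminf_{h\downarrow0}\frac{f(r+h)-f(r)}h,\qquad N_*(\theta):=2\max\Big\{1,\frac{\log p}{\log\lambda}\Big\}.
\]

\subsection{Statement of the main results}

We take the following facts from \cite[Section 2]{MST}. Let $\mathcal C$ be the set of $c=(c_i)$ such that each $c_i$ is continuous and nondecreasing, $0<c_i(x)\le x$, and $c_i(x)^{-\gamma}-x^{-\gamma}$ is bounded. Given $c\in\mathcal C$, form $Q_i$ by \eqref{def:Q}, and let $(Tc)_i(x)$ be the solution $t\in(0,x]$ of $t=\min\{x,Q_i(x-t)\}$. For $\theta\in\Theta$, the operator $T$ maps $\mathcal C$ into itself and has a unique fixed point there. This fixed point is the optimal policy, and it is the pointwise limit of $T^mc$ for every $c\in\mathcal C$. It is the solution of \eqref{system}(i) that we consider. The measures $\mu_i$ are then uniquely determined, as we recall in Section \ref{sec:stationary}.

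\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] The function $A$ is locally Lipschitz and locally semiconvex on $\Theta$. In particular, for each $\beta$ the function $R\mapsto A(\beta,R)$ is differentiable outside a countable set, and it has a second order Taylor expansion at almost every $R$.
\item[(b)] For each $\beta\in(0,1)$ there is $R_0<1/\beta$ such that the kinks of $R\mapsto A(\beta,R)$ are dense in $(R_0,1/\beta)$. At no point of this interval does the function have an expansion with remainder $O(h^N)$ for $N>N_*(\beta,R)$. On a dense $G_\delta$ subset of the interval it has no expansion with remainder $O(h^2)$.
\end{enumerate}
\end{theorem}

Thus the semiconvexity in (a) cannot be improved to differentiability on any subinterval of $(R_0,1/\beta)$. The next result does not require $\beta R$ to be close to $1$. It also covers the impact effect of an unexpected one-time transfer $\tau$, namely
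\[
S(\tau):=\sum_i\int_0^\infty s_i(Ra+y_i+\tau)\,d\mu_i(a),\qquad |\tau|<y_1 .
\]

\begin{theorem}\label{thm:general}
Let $\theta=(\beta,R)\in\Theta$ be such that $a^*\in\Sigma$. Each of the following functions has a kink in every neighborhood of the indicated point, and has no expansion there with remainder $O(h^N)$ for $N>N_*(\theta)$:
\begin{enumerate}
\item[(a)] $A(\cdot,R)$ at $\beta$;
\item[(b)] $A(\beta,\cdot)$ at $R$, provided $\gamma\le1$;
\item[(c)] $S$ at $0$.
\end{enumerate}
The hypothesis $a^*\in\Sigma$ holds if
\begin{equation}\label{overlap}
0<g_j(0)\le g_1(\bar a)\quad\text{for a state $j$ with } g_j(\bar a)=\bar a .
\end{equation}
\end{theorem}

Condition \eqref{overlap} asks that the richest household, on receiving the worst income, keep at least as much wealth as a household without assets saves in the favorable state $j$.

\begin{theorem}\label{thm:smooth}
Replace the income $y_i$ by $y_i+\xi$, where $\xi\ge0$ is drawn independently in each period, independently of the chain, from a density $\varphi\in C_c^\infty(\mathbb R)$. Then aggregate saving belongs to $C^\infty(\Theta)$.
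\end{theorem}

We now return to finitely many incomes and close the model as in \cite{Aiyagari}. Fix $\beta$ and a capital share $\alpha\in(0,1)$, and let $\bar y$ be the stationary mean of $y_i$. At the wage $w$, incomes are $wy_i$ and aggregate saving is $wA$, by homogeneity. A \emph{stationary equilibrium} with depreciation rate $\delta\in(0,1)$ is a rate $R\in(0,1/\beta)$ such that, for some capital-labor ratio $K>0$,
\begin{equation}\label{equilibrium}
R=1-\delta+\alpha K^{\alpha-1},\qquad w=(1-\alpha)K^\alpha,\qquad K\bar y=wA(\beta,R).
\end{equation}

\begin{corollary}\label{cor:eq}
For almost every $\delta\in(0,1)$ there are finitely many stationary equilibria, and each lies on a locally unique Lipschitz branch $\delta'\mapsto R(\delta')$. If $R(\delta)>R_0$, this branch is nondifferentiable on a dense subset of a neighborhood of $\delta$.
\end{corollary}

\begin{remark}
We do not claim that $N_*$ is optimal. For $\gamma>1$ we prove the existence of kinks in the variable $R$ only above $R_0$. None of the results concerns economies with aggregate uncertainty.
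\end{remark}

\section{A priori estimates}\label{sec:apriori}

We first describe the solution for a fixed parameter. We then estimate first and second differences in the parameter. The last two subsections treat $R$ close to $1/\beta$.

\subsection{The policy and the stationary distribution}\label{sec:stationary}

\begin{lemma}\label{lem:basic}
Let $\theta\in\Theta$ and $\bar q:=Ry_n/(\lambda y_1)$.
\begin{enumerate}
\item[(a)] The functions $c_i$ and $Q_i$ are concave and nondecreasing, $\min\{x,y_1\}\le c_i(x)\le x$, and $y_1/\lambda\le x_i^*\le y_n/\lambda$. The slopes of $Q_i$ are at most $\bar q$.
\item[(b)] The function $s_i$ is convex, nondecreasing and $(\lambda/R)$-Lipschitz. It vanishes on $(0,x_i^*]$, and $s_i(x)\ge(x-x_i^*)/(1+\bar q)$. In particular $g_i$ is convex, nondecreasing and $\lambda$-Lipschitz.
\item[(c)] If $\K\subset\Theta$ is compact and $B<\infty$, there is $k>0$ such that the slopes of $Q_i$ on $[0,B]$ are at least $k$ for all $\theta\in\K$.
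\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Fix a compact convex set $\K\subset\Theta$, and put $\bar\lambda:=\max_\K\lambda$ and $B:=y_n/(1-\bar\lambda)$. Since $g_i(a)\le y_n+\lambda a$, every $g_i$ maps $[0,B]$ into itself. For a word $\omega=(\omega_1,\dots,\omega_m)$ of income states, set
\begin{equation}\label{def:z}
z_\omega:=g_{\omega_m}\circ\dots\circ g_{\omega_1}(0),\qquad \Phi_\omega:=Rz_\omega+y_1-x_1^*=R(z_\omega-a^*).
\end{equation}
We write $\omega1^\nu$ for $\omega$ followed by $\nu$ copies of the state $1$.

We construct the stationary distribution by backward iteration, as in \cite{DF}. Let $(i_t)_{t\in\mathbb Z}$ be the stationary income chain. The limit
\[
a_t:=\lim_{m\to\infty}z_{(i_{t-m},\dots,i_{t-1})}\in[0,B]
\]
exists uniformly in the history and satisfies $a_{t+1}=g_{i_t}(a_t)$. The law of $(a_0,i_0)$ solves \eqref{system}(iii)--(iv). It is the only solution, because a composition of $m$ maps $g_i$ is $\lambda^m$-Lipschitz. Hence $A=\E a_0$.

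The variable $a_0$ is a continuous function of the past history, whose law has full support in a compact space. So $\Sigma$ is the range of this function, and $\Sigma=\bigcup_ig_i(\Sigma)$. By monotonicity of the $g_i$,
\begin{equation}\label{approx}
\text{for $b\in\Sigma$ and $m\ge1$ there is a word $\omega$ of length $m$ with }\ b-B\lambda^m\le z_\omega\le b .
\end{equation}

Suppose that \eqref{overlap} holds. Since $g_1(0)=0$, the images of $[0,\bar a]$ under $g_1$ and $g_j$ cover $[0,\bar a]$. Iterating, every point of $[0,\bar a]$ is the image of a point of $[0,\bar a]$ under a composition of $m$ maps, and so lies within $B\lambda^m$ of $\Sigma$. Also $g_1(\bar a)>0$ means that $a^*<\bar a$. Thus
\begin{equation}\label{cover}
\eqref{overlap}\quad\Longrightarrow\quad a^*\in[0,\bar a]\subset\Sigma .
\end{equation}

Finally, $a^*\ge y_1(\lambda^{-1}-1)/R$ is bounded away from zero on $\K$, and $g_1(a)\le(a-a^*)_+$. Hence there is $m_0=m_0(\K)$ such that $m_0$ consecutive visits to state $1$ send all of $[0,B]$ to $0$. For a word $\omega$ of length $|\omega|$, let $E_\omega$ be the event that the history up to and including time $0$ ends with $1^{m_0}\omega1$. Then
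\begin{equation}\label{event}
\PP(E_\omega)\ge p^{m_0+|\omega|+1},\qquad\text{and on $E_\omega$,}\quad a_0=z_\omega,\quad a_1=s_1(x_1^*+\Phi_\omega)\quad\text{for all }\theta\in\K .
\end{equation}

\subsection{First and second differences}

In this subsection constants depend on $\K$.

\begin{proposition}\label{prop:lip}
The functions $e_i(a;\theta)$ and $g_i(a;\theta)$ are Lipschitz on $[0,B]\times\K$.
\end{proposition}

\begin{proof}
Only the dependence on $\theta$ needs an argument. Let $\theta,\theta'\in\K$ and $h=|\theta-\theta'|$. Since $y_1\le e_i\le C$, there is a smallest $D\ge0$ such that
\begin{equation}\label{def:D}
e_i(a;\theta')\le(1+D)\,e_i(a;\theta)\qquad\text{for all $i$ and all }a\in[0,B].
\end{equation}
Fix $i$ and $a$. Write $e,g$ and $e',g'$ for the values of $e_i(a),g_i(a)$ at $\theta$ and $\theta'$, and put $d=e'-e$. The budget identity in \eqref{euler} gives $g-g'=d+O(h)$.

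If $g'\ge g$, then $d\le Ch$. If $g'<g$, then $g>0$, so $e=Q_i(g;\theta)$. As $M_i$ is increasing and homogeneous of degree one, \eqref{euler} and Lemma \ref{lem:basic}(c) give
\[
e'\le Q_i(g';\theta')\le(1+D)Q_i(g';\theta)+Ch\le(1+D)e-k(g-g')+Ch .
\]
Hence $(1+k)d\le De+Ch$. In both cases $d/e\le D/(1+k)+Ch$. Taking the supremum over $i$ and $a$ yields $D\le Ch$. Exchanging $\theta$ and $\theta'$ proves the claim for $e_i$, and the claim for $g_i$ follows from the budget identity.
\end{proof}

Let $C_0$ be a Lipschitz constant of the $g_i$ in $\theta$, and set $\Lambda:=C_0/(1-\bar\lambda)$. For $a,a'\in[0,B]$,
\begin{equation}\label{cone}
|a-a'|\le\Lambda|\theta-\theta'|\quad\Longrightarrow\quad|g_i(a;\theta)-g_i(a';\theta')|\le\Lambda|\theta-\theta'| .
\end{equation}
Because this class of increments is preserved, the same argument closes at second order.

\begin{proposition}\label{prop:semi}
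There is a constant $C$ such that, for every word $\omega$, the function $z_\omega$ is $\Lambda$-Lipschitz on $\K$ and $z_\omega+C|\theta|^2$ is convex on $\K$. The same is true of $a_t$, for every history.
\end{proposition}

\begin{proof}
The Lipschitz bound follows from \eqref{cone} by induction. Fix $\theta^\pm\in\K$ with midpoint $\theta$, and put $h=|\theta^+-\theta^-|$. Call a pair $a^\pm\in[0,B]$ \emph{admissible} if $|a^+-a^-|\le\Lambda h$. Let $D\ge0$ be the smallest number such that
\begin{equation}\label{def:D2}
\frac{e_i(a^+;\theta^+)+e_i(a^-;\theta^-)}2\le(1+D)\,e_i\Big(\frac{a^++a^-}2;\theta\Big)
\end{equation}
for all $i$ and all admissible pairs.

Fix $i$ and an admissible pair with midpoint $a$. Let $e^\pm,g^\pm$ be the values of $e_i,g_i$ at $(a^\pm;\theta^\pm)$, and let $\tilde e,\tilde g$ be their averages. Let $e,g$ be the values at $(a;\theta)$, and put $d=\tilde e-e$. The budget identity now gives
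\begin{equation}\label{budget2}
g-\tilde g=d+O(h^2).
\end{equation}
If $\tilde g\ge g$, then $d\le Ch^2$. Otherwise $e=Q_i(g;\theta)$. By \eqref{cone} the pair $g^\pm$ is admissible. By Proposition \ref{prop:lip} the vectors $v^\pm:=(e_j(g^\pm;\theta^\pm))_j$ therefore differ by $O(h)$. The map $(\theta,v)\mapsto M_i(v)/\lambda(\theta)$ is smooth on $\K\times[y_1,C]^n$. Using this fact, and then \eqref{def:D2} for the pair $g^\pm$, we obtain
\begin{align*}
\tilde e&\le\frac12\Big(\frac{M_i(v^+)}{\lambda(\theta^+)}+\frac{M_i(v^-)}{\lambda(\theta^-)}\Big)
\le\frac1{\lambda(\theta)}M_i\Big(\frac{v^++v^-}2\Big)+Ch^2\\
&\le(1+D)Q_i(\tilde g;\theta)+Ch^2\le(1+D)e-k(g-\tilde g)+Ch^2 .
\end{align*}
By \eqref{budget2}, in both cases $d/e\le D/(1+k)+Ch^2$. Hence $D\le Ch^2$, and so
\begin{equation}\label{gsemi}
\frac{g_i(a^+;\theta^+)+g_i(a^-;\theta^-)}2\ge g_i\Big(\frac{a^++a^-}2;\theta\Big)-Ch^2
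\end{equation}
for every admissible pair.

Set $b_\omega:=\frac12(z_\omega(\theta^+)+z_\omega(\theta^-))-z_\omega(\theta)$, which vanishes for the empty word. The pair $z_\omega(\theta^\pm)$ is admissible. Since $g_i(\cdot;\theta)$ is nondecreasing and $\bar\lambda$-Lipschitz, \eqref{gsemi} gives
\[
b_{\omega i}\ge\bar\lambda\min\{b_\omega,0\}-Ch^2 .
\]
By induction $b_\omega\ge-Ch^2/(1-\bar\lambda)$ for all $\omega$. For continuous functions this midpoint inequality is equivalent to the asserted convexity. Both properties pass to the limit $a_t$.
\end{proof}

\subsection{Estimates that are uniform as $\beta R\to1$}

In the rest of this section $\beta$ is fixed and $R$ is the only parameter. The constants $C,k,\varepsilon$ do not depend on $R$. Constants implied by $O(\cdot)$ may depend on $R$.

\begin{lemma}\label{lem:patient}
There is $R_1\in(1,1/\beta)$ such that the following hold for $R\in[R_1,1/\beta)$, with $\kappa:=1-\lambda/R$.
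\begin{enumerate}
\item[(a)] We have $\kappa\ge k$, $\kappa Ra\le e_i(a)\le\kappa Ra+C$ and $g_i(a)\ge\lambda a-C$. All slopes of $Q_i$ lie in $[k,C]$.
\item[(b)] We have $k\le a^*\le C$ and $\bar a\ge k/(1-\lambda)$. Condition \eqref{overlap} holds, and $a^*\le g_1(\bar a)$.
\item[(c)] $A(\beta,R)\to\infty$ as $R\uparrow1/\beta$.
\end{enumerate}
\end{lemma}

This lemma is also proved in Appendix \ref{app}. We use it to show that rich households save more when $R$ rises, whatever the value of $\gamma$.

\begin{proposition}\label{prop:rich}
There are $\varepsilon,C>0$ with the following property. Let $R\in[R_1,1/\beta)$, and let $B$ correspond to a compact neighborhood of $R$ as in Section \ref{sec:stationary}. As $h\downarrow0$, uniformly in $i$ and $a\in[0,B]$,
\begin{align}
g_i(a;R+h)-g_i(a;R)&\ge(\varepsilon a-C)h-O(h^2),\label{rich}\\
x_1^*(R+h)-x_1^*(R)&\le Ch+O(h^2).\label{threshold}
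\end{align}
\end{proposition}

\begin{proof}
We use the notation $D,e,g,e',g',d$ of the proof of Proposition \ref{prop:lip}, for the parameters $R$ and $R+h$. We know that $D=O(h)$ and $d=O(h)$, and here $g'-g=ah-d$ exactly. Put $\eta:=(1-\varepsilon)/(\kappa R)$, with $\varepsilon$ to be chosen. We claim that
\begin{equation}\label{sharpD}
D\le\eta h+O(h^2).
\end{equation}

If $g=0$, then $e=Ra+y_i$ and $d\le ah$. So $d/e\le h/R\le\eta h$, provided that $\varepsilon\le\lambda/R$ on $[R_1,1/\beta)$.

Suppose that $g>0$, and let $q\in[k,C]$ be the right derivative of $Q_i(\cdot;R)$ at $g$. By \eqref{euler}, \eqref{def:D} and concavity,
\[
e'\le\frac{\lambda(R)}{\lambda(R+h)}(1+D)\,Q_i(g';R)\le\Big(1-\frac h{\gamma R}+D+O(h^2)\Big)\big(e+q(ah-d)\big).
\]
Therefore
\begin{equation}\label{linearized}
(1+q)\frac de\le D-\frac h{\gamma R}+\frac{qa}eh+O(h^2).
\end{equation}
Concavity also gives $qg\le Q_i(g)=e$. Together with $a\le(g+C)/\lambda$ and $e\ge y_1$, this shows that $qa/e\le C_1$, with $C_1$ independent of $R$. On the other hand $a/e\le1/(\kappa R)$. If we also require $\varepsilon\le\beta/(\gamma C_1)$, then
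\[
\frac{qa}e=(1-\varepsilon)\frac{qa}e+\varepsilon\frac{qa}e\le q\eta+\frac1{\gamma R}.
\]
Thus \eqref{linearized} becomes $(1+q)(d/e-\eta h)\le D-\eta h+O(h^2)$.

Taking the supremum over both cases, $(D-\eta h)_+\le(D-\eta h)_+/(1+k)+O(h^2)$, which proves \eqref{sharpD}. Now \eqref{rich} follows from $g'-g\ge ah-De$ and $\eta e\le(1-\varepsilon)a+C$. Inequality \eqref{threshold} follows from $x_1^*(R+h)\le(1+D)x_1^*(R)$.
\end{proof}

\subsection{Transversality}

We follow a household from wealth of order $(1-\lambda)^{-1}$ down to the threshold $a^*$. Along the way, the positive term in \eqref{rich} contributes at least a multiple of $(1-\lambda)^{-2}$. The negative term contributes at most a multiple of $(1-\lambda)^{-1}$.

\begin{proposition}\label{prop:trans}
There is $R_0\in[R_1,1/\beta)$ such that for each $R\in(R_0,1/\beta)$ there exist $\rho>0$ and an integer $\nu$ with the following property. For all large $m$ there is a word $\omega'$ of length $m+\nu$ such that
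\[
-RB\lambda(R)^m\le\Phi_{\omega'}(R)\le0\qquad\text{and}\qquad D_+\Phi_{\omega'}\ge1\ \text{ on }[R,R+\rho].
\]
\end{proposition}

\begin{proof}
\textit{Step 1: a bound for all words.} Let $r\in[R_1,1/\beta)$. By \eqref{rich}, and because $g_i(\cdot;r)$ is nondecreasing and $\lambda(r)$-Lipschitz,
\[
D_+z_{\omega i}(r)\ge\lambda(r)\min\{D_+z_\omega(r),0\}-C .
\]
By induction,
\begin{equation}\label{allwords}
D_+z_\omega(r)\ge-\frac C{1-\lambda(r)}\qquad\text{for every word }\omega .
\end{equation}

\textit{Step 2: choice of the word.} At the parameter $R$, the map $g_1$ sends $[a^*,\bar a]$ onto $[0,g_1(\bar a)]$ and lowers each point of $[a^*,\bar a]$ by at least $a^*$. Starting from $a^*$, take successive preimages until the value $g_1(\bar a)$ is exceeded. This gives $\nu\ge1$ and $b\in(g_1(\bar a),\bar a]$ with $g_1^{\nu}(b)=a^*$. By \eqref{cover}, $b\in\Sigma$. Let $\omega$ be the word of length $m$ given by \eqref{approx}, and put $\omega':=\omega1^\nu$. The bounds on $\Phi_{\omega'}(R)$ follow.

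For $r\in[R,R+\rho]$ and $0\le t\le\nu$, write $z_t:=z_{\omega1^t}(r)$. These functions of $r$ are Lipschitz uniformly in $\omega$. Hence, for small $\rho$ and large $m$,
\[
z_0\ge b-1,\qquad \tfrac12a^*(R)\le z_\nu\le2a^*(R),\qquad 1-\lambda(r)\ge\tfrac12\big(1-\lambda(R)\big).
\]
From now on $\lambda$ stands for $\lambda(r)$. By Lemma \ref{lem:patient}, if $R_0$ is close enough to $1/\beta$,
\begin{equation}\label{ends}
z_0\ge\frac k{1-\lambda},\qquad k\le z_\nu\le C .
\end{equation}
Let $\ell_t:=z_t-g_1(z_t;r)$, so that $z_{t+1}=z_t-\ell_t$ for $t<\nu$. We have $\ell_t\ge\min\{z_t,a^*(r)\}$ and $z_t\ge z_\nu$. We also have $\ell_t\le(1-\lambda)z_t+C$ and $z_t\le y_n/(1-\lambda)$. Thus
\begin{equation}\label{steps}
k\le\ell_t\le C\qquad(0\le t\le\nu).
\end{equation}
In particular $z_t^2-z_{t+1}^2\le Cz_t$. Summing and using \eqref{ends},
\begin{equation}\label{sum}
\sum_{t<\nu}z_t\ge\frac k{(1-\lambda)^2}-C .
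\end{equation}

\textit{Step 3: the speed.} Let $\Delta_t:=z_{\omega1^t}(r+h)-z_t$, which is $O(h)$. Let $\sigma_t$ be the slope of the chord of $g_1(\cdot;r)$ between $z_t$ and $z_t+\Delta_t$, or the right derivative at $z_t$ if $\Delta_t=0$. By \eqref{rich}, applied at the point $z_t+\Delta_t$,
\begin{equation}\label{recursion}
\Delta_{t+1}\ge\sigma_t\Delta_t+(\varepsilon z_t-C)h-O(h^2).
\end{equation}
For small $h$ we have $z_t+\Delta_t\ge z_{t+1}$. Convexity of $g_1$ then gives
\[
\lambda\ge\sigma_t\ge\frac{g_1(z_t;r)-g_1(z_{t+1};r)}{z_t-z_{t+1}}=\frac{\ell_{t+1}}{\ell_t}.
\]
The lower bounds telescope. Setting $\Pi_t:=\sigma_t\cdots\sigma_{\nu-1}$ and $\Pi_\nu:=1$, we get from \eqref{steps}
\[
k\le\frac{\ell_\nu}{\ell_t}\le\Pi_t\le\lambda^{\nu-t}.
\]
Iterating \eqref{recursion},
\[
\Delta_\nu\ge\Pi_0\Delta_0+h\sum_{t<\nu}\Pi_{t+1}(\varepsilon z_t-C)-O(h^2).
\]
We use the lower bound on $\Pi_{t+1}$ for the positive terms and the upper bound for the negative ones. With \eqref{allwords} and \eqref{sum}, this gives
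\[
D_+z_{\omega'}(r)\ge\frac k{(1-\lambda)^2}-\frac C{1-\lambda}.
\]
Finally, \eqref{def:z} and \eqref{threshold} give $D_+\Phi_{\omega'}(r)\ge rD_+z_{\omega'}(r)-C$. This is at least $1$ when $R_0$ is close enough to $1/\beta$.
\end{proof}

\section{Existence of kinks for an abstract average}\label{sec:abstract}

If $f+Cr^2$ is convex on $[r-t,r+t]$, then
\begin{equation}\label{second}
f(r+t)+f(r-t)-2f(r)\ge[f'](r)\,t-2Ct^2 .
\end{equation}
We use this inequality to pass from kinks near a point to the failure of expansions at that point.

\begin{lemma}\label{lem:abstract}
Let $\lambda,p\in(0,1)$. Let $f=\E\psi$, where $\psi\ge0$ is a bounded random function on an open interval containing $[r_0,r_0+\rho]$, Lipschitz and semiconvex with deterministic constants. Suppose that there are $k,C>0$ and, for all large $m$, an event $E_m$ and a continuous deterministic function $\Phi_m$ such that
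\begin{enumerate}
\item[(i)] $\PP(E_m)\ge kp^m$;
\item[(ii)] on $E_m$ we have $\psi\ge k\Phi_m$, and $\psi$ vanishes at the zeros of $\Phi_m$;
\item[(iii)] $-C\lambda^m\le\Phi_m(r_0)\le0$, and $D_+\Phi_m\ge k$ on $[r_0,r_0+\rho]$.
\end{enumerate}
Then every neighborhood of $r_0$ contains a kink of $f$. Moreover, $f$ has no expansion at $r_0$ with remainder $O(h^N)$ if $N>2\max\{1,\log p/\log\lambda\}$.
\end{lemma}

\begin{proof}
By (iii) and continuity, $\Phi_m(r)-kr$ is nondecreasing on $[r_0,r_0+\rho]$. So for large $m$ the function $\Phi_m$ has a zero $r_m\in[r_0,r_0+C\lambda^m/k]$. On $E_m$ we have $\psi(r_m)=0$. There $\psi'_-(r_m)\le0$, because $\psi\ge0$, while $\psi'_+(r_m)\ge k^2$ by (ii) and (iii). Off $E_m$ we have $[\psi'](r_m)\ge0$ by semiconvexity. Dominated convergence gives
\[
[f'](r_m)=\E\big([\psi'](r_m)\big)\ge k^3p^m .
\]
This proves the first assertion.

Suppose that $f$ has an expansion at $r_0$ with remainder $O(h^N)$. Second differences of a polynomial with step $t$ are $O(t^2)$. Hence \eqref{second}, at the point $r_m$, gives
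\[
k^3p^mt\le C_1t^2+C_1(\lambda^m+t)^N
\]
for large $m$ and small $t>0$. The choice $t=k^3p^m/(2C_1)$ yields $p^{2m}\le C_2\max\{\lambda,p\}^{mN}$ for all large $m$. This is impossible for the stated values of $N$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $f$ be locally semiconvex on an open interval $I$, with a dense set of kinks. Then on a dense $G_\delta$ subset of $I$ it has no expansion with remainder $O(h^2)$.
\end{lemma}

\begin{proof}
Enumerate the kinks as $r_1,r_2,\dots$, and put $J_m:=[f'](r_m)$ and $t_m:=\min\{J_m,1\}/m$. By Baire's theorem, the points of $I$ that belong to infinitely many of the intervals $(r_m-t_m,r_m+t_m)$ form a dense $G_\delta$ set. Suppose that $f$ had an expansion with remainder $O(h^2)$ at such a point. Then \eqref{second} would give $J_mt_m\le Ct_m^2$, and hence $m\le C$, for infinitely many $m$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

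\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $A=\E a_0$, Proposition \ref{prop:semi} shows that $A$ is locally Lipschitz and locally semiconvex. A convex function of one variable is differentiable outside a countable set and has a second order expansion almost everywhere. This proves (a).

For (b), take $R_0$ from Proposition \ref{prop:trans}. Fix $R\in(R_0,1/\beta)$ and a compact neighborhood of it, and decrease $\rho$ so that $[R,R+\rho]$ lies in the interior of that neighborhood. We apply Lemma \ref{lem:abstract} with $r_0=R$, $\lambda=\lambda(R)$ and $\psi(r)=a_1(\beta,r)$, so that $f=A(\beta,\cdot)$. We take $E_m=E_{\omega'}$ and $\Phi_m=\Phi_{\omega'}$, where $\omega'$ is the word of length $m+\nu$ from Proposition \ref{prop:trans}.

The regularity of $\psi$ is given by Proposition \ref{prop:semi}. Conditions (i) and (ii) follow from \eqref{event} and Lemma \ref{lem:basic}(b). Condition (iii) is Proposition \ref{prop:trans}. As $R$ was arbitrary, the kinks are dense and expansions with $N>N_*$ fail everywhere in the interval. The last assertion is Lemma \ref{lem:baire}.
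\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The sufficiency of \eqref{overlap} was shown in \eqref{cover}. Since $a^*\in\Sigma$, \eqref{approx} provides for each $m$ a word $\omega$ of length $m$ with $-RB\lambda^m\le\Phi_\omega(\theta)\le0$.

For (a) and (b) we argue as in the preceding proof, and only the lower bound on $D_+\Phi_\omega$ has to be supplied. It comes from the monotonicity of saving, which in case (b) is due to Light \cite{Light}. Let primes refer to a larger value of the varying parameter. Let $c\in\mathcal C$ be concave. Then
\[
c_j(R'a+y_j)\le\frac{R'}Rc_j(Ra+y_j)\le\frac{\lambda'}\lambda c_j(Ra+y_j).
\]
Here the second inequality holds in case (a) because $R'=R$, and in case (b) because $\gamma\le1$. By formula \eqref{maxmin} below, $T'c\le Tc$, and both operators preserve order and concavity. Iterating from $c_i(x)=x$, we find that the fixed points satisfy $c_i'\le c_i$. Consequently $g_i'\ge g_i$, so $z_\omega'\ge z_\omega$, and also $(x_1^*)'\le(\lambda/\lambda')x_1^*$. Therefore
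\[
\Phi_\omega'-\Phi_\omega\ge(1-\lambda/\lambda')\,y_1 .
\]
It follows that $D_+\Phi_\omega\ge k$ near the given parameter, uniformly in $\omega$, and Lemma \ref{lem:abstract} applies.

For (c), apply Lemma \ref{lem:abstract} at $\tau=0$ to the convex function $\psi(\tau)=s_{i_0}(Ra_0+y_{i_0}+\tau)$, with $E_m=E_\omega$ and $\Phi_m(\tau)=\Phi_\omega(\theta)+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The results quoted from \cite{MST} allow such an independent shock. The mean $M_i$ in \eqref{def:Q} now includes an integral over $\xi$, and it is still increasing, concave and homogeneous of degree one. Lemma \ref{lem:basic} and Proposition \ref{prop:lip} hold with the same proofs, with $y_n$ replaced by the largest possible income and with suprema taken also over $\xi$. In particular, with $\K$ and $B$ as before, the function $U_i:=Q_i^{-\gamma}\in C([0,B])$ depends continuously on $\theta\in\K$.

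Following the endogenous grid method \cite{Carroll}, we use the inverse of the saving rule, $X_j(b):=b+Q_j(b)$. We have $s_j(x)>b$ if and only if $x>X_j(b)$. By Lemma \ref{lem:basic}, $X_j$ is Lipschitz with slopes at least $\max\{1,R/\lambda\}$. Hence
\begin{equation}\label{kernel}
H_j(a,b):=\varphi\big(X_j(b)-Ra-y_j\big)\qquad\text{satisfies}\qquad\int_0^BH_j(a,b)\,db\le\min\{1,\lambda/R\}.
\end{equation}

\textit{Step 1: the backward equation.} Let $a\in[0,B]$ and $x=Ra+y_j+\xi$. Then $s_j(x)\le B$, and
\[
c_j(x)^{-\gamma}=x^{-\gamma}+\gamma\int_0^B(x-b)^{-\gamma-1}\mathbf 1_{\{x>X_j(b)\}}\,db .
\]
Integrate against $\varphi(\xi)\,d\xi$ and substitute $v=(x-b)^{-\gamma}$ in the second term. With $\chi(u,z):=\int_0^u\varphi(v^{-1/\gamma}+z)\,dv$, the definition of $Q_i$ becomes
\begin{equation}\label{backward}
U_i(a)=\beta R\sum_jP_{ij}\bigg(\int(Ra+y_j+\xi)^{-\gamma}\varphi(\xi)\,d\xi+\int_0^B\chi\big(U_j(b),\,b-Ra-y_j\big)\,db\bigg).
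\end{equation}
The function $\chi$ is smooth on $(0,\infty)\times\mathbb R$. So the right side of \eqref{backward} is a $C^\infty$ map of $(U,\theta)$, for $U$ in the open set of positive elements of $C([0,B])^n$. Its derivative in $U$ at the solution is
\[
V\mapsto\Big(\beta R\sum_jP_{ij}\int_0^BH_j(\cdot,b)V_j(b)\,db\Big)_i .
\]
By \eqref{kernel} this operator has norm at most $\beta R<1$. The implicit function theorem, together with the continuity of $U$ in $\theta$, shows that $\theta\mapsto U$ is $C^\infty$ in the interior of $\K$. The same is then true of $\theta\mapsto X_j\in C([0,B])$ and $\theta\mapsto H_j\in C([0,B]^2)$.

\textit{Step 2: the forward equation.} Let $\Gamma_j(b):=\PP(a_1>b,\ i_0=j)$ in the stationary regime, and let $\Psi(z):=\int_z^\infty\varphi$. The event $a_1>b$ is the event that the shock at time $0$ exceeds $X_{i_0}(b)-Ra_0-y_{i_0}$. Moreover
\[
\Psi\big(X_j(b)-Ra_0-y_j\big)=\Psi\big(X_j(b)-y_j\big)+R\int_0^{a_0}H_j(a,b)\,da .
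\]
Since $\PP(a_0>a,\ i_0=j)=\sum_iP_{ij}\Gamma_i(a)$, we obtain
\[
\Gamma_j(b)=\PP(i_0=j)\,\Psi\big(X_j(b)-y_j\big)+R\sum_iP_{ij}\int_0^BH_j(a,b)\Gamma_i(a)\,da .
\]
By \eqref{kernel}, the linear operator on the right has norm at most $\lambda<1$ for the norm $\sum_j\|\Gamma_j\|_{L^1(0,B)}$. By Step 1, this operator and the source term are smooth in $\theta$. Hence so are $\Gamma$ and $A=\sum_j\int_0^B\Gamma_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
Eliminating $K$ and $w$ from \eqref{equilibrium}, we see that $R$ is an equilibrium exactly when $A(\beta,R)>0$ and
\[
\delta=F(R):=1-R+\frac{\alpha\bar y}{(1-\alpha)A(\beta,R)} .
\]
Any solution satisfies $R>1-\delta$ and $A(\beta,R)\ge\alpha\beta\bar y/(1-\alpha)$. By Lemma \ref{lem:patient}(c), $F(R)\to1-1/\beta<0$ as $R\uparrow1/\beta$. So for each $\delta\in(0,1)$ the set of solutions is compact.

By Theorem \ref{thm:main}(a), $F$ is locally Lipschitz on $\{A>0\}$ and differentiable there outside a countable set. The image of $\{F'=0\}$ under a locally Lipschitz function of one variable is a null set. Hence, for almost every $\delta$, the derivative $F'$ exists and is nonzero at every solution. The solutions are then isolated, and so finite in number.

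The one-sided derivatives of a semiconvex function are continuous at each point of differentiability. Thus $F$ is bi-Lipschitz near each of these solutions, and its local inverse is the required branch. The one-sided derivatives of $F$ differ exactly at the kinks of $A$. The last assertion therefore follows from Theorem \ref{thm:main}(b).
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:basic} and \ref{lem:patient}}\label{app}

Since $x-a$ decreases in $a$ and $Q_i(a)$ is positive and nondecreasing, the operator $T$ can be written as
\begin{equation}\label{maxmin}
(Tc)_i(x)=\max_{0\le a\le x}\min\{x-a,\,Q_i(a)\}.
\end{equation}
The mean $M_i$ is increasing, concave and homogeneous of degree one, and $M_i(1,\dots,1)=1$. Consequently
\begin{equation}\label{mean}
M_i(z)\le\sum_jP_{ij}z_j,\qquad M_i\big(z+t(1,\dots,1)\big)\ge M_i(z)+t\quad(t\ge0).
\end{equation}
To prove that the fixed point has a property that is stable under pointwise limits, it is enough to check that some element of $\mathcal C$ has the property and that $T$ preserves it.

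\begin{proof}[Proof of Lemma \ref{lem:basic}]
The function $c_i(x)=x$ is concave and at least $\min\{x,y_1\}$. If $c\in\mathcal C$ has these two properties, then $Q_i$ is concave and $Q_i\ge y_1/\lambda$. The right side of \eqref{maxmin} is then a partial maximum of a jointly concave function over a convex set, so it is concave. Taking $a=0$ shows that it is at least $\min\{x,y_1\}$. This proves the assertions on $c_i$, the concavity of $Q_i$, and the bounds on $x_i^*$. By concavity $c_j(Ra+y_j)\le(1+Ra/y_1)c_j(y_j)$. Hence $Q_i(a)\le(1+Ra/y_1)x_i^*$, and the slopes of $Q_i$ are at most $\bar q$. This proves (a).

The function $s_i$ is convex and nonnegative, and by \eqref{maxmin} it vanishes exactly on $(0,x_i^*]$. It is therefore nondecreasing. For $x>x_i^*$ we have
\[
x=s_i(x)+Q_i(s_i(x))\le x_i^*+(1+\bar q)s_i(x),
\]
which is the lower bound in (b). As $c_i$ is nondecreasing, $s_i$ is $1$-Lipschitz, and this suffices when $R\le\lambda$. When $R>\lambda$, put $\kappa=1-\lambda/R$. We claim that
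\begin{equation}\label{lower}
c_i(x)\ge y_1+\kappa(x-y_1)\qquad(x\ge y_1).
\end{equation}
This holds for $c_i(x)=x$. If it holds for $c$, take $a=(1-\kappa)(x-y_1)$ in \eqref{maxmin}. Then $x-a=y_1+\kappa(x-y_1)$, and $Q_i(a)\ge(y_1+\kappa Ra)/\lambda\ge y_1+\kappa(x-y_1)$. So it holds for $Tc$. By \eqref{lower} and concavity, all slopes of $c_i$ are at least $\kappa$. Thus $s_i$ is $(\lambda/R)$-Lipschitz, and (b) is proved.

For (c), let $\underline c:=\min_ic_i$. Taking $a=x/2$ in \eqref{maxmin} gives
\[
\underline c(x)\ge\min\{x/2,\ \underline c(Rx/2)/\lambda\}.
\]
Starting from $\underline c\ge y_1$ on $[y_1,\infty)$ and iterating, we see that $\underline c(x)\to\infty$ as $x\to\infty$, uniformly on $\K$. Given $X$, choose $X'>X$ with $\underline c(X')\ge X+1$ on $\K$. By concavity, the slopes of $c_i$ on $(0,X]$ are at least $1/X'$. Take $X=\max_\K(RB+y_n)$. The second inequality in \eqref{mean} then shows that the slopes of $Q_i$ on $[0,B]$ are at least $R/X'$.
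\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:patient}]
We take $R_1\ge(1+1/\beta)/2$, so that $\kappa$, $\lambda$ and $R-1$ are bounded away from zero. Let $W:=(I-P/R)^{-1}y$ be the vector of present values of income, which is bounded uniformly in $R$. Put $b_i:=(PW)_i/R=W_i-y_i>0$. We claim that
\begin{equation}\label{upper}
c_i(x)\le\kappa(x+b_i).
\end{equation}
This holds for the element $\min\{x,\kappa(x+b_i)\}$ of $\mathcal C$. If it holds for $c$, then by \eqref{mean}
\[
Q_i(a)\le\frac\kappa\lambda\big(Ra+(PW)_i\big)=\frac\kappa{1-\kappa}(a+b_i).
\]
Hence $\min\{x-a,Q_i(a)\}\le\kappa(x-a)+(1-\kappa)Q_i(a)\le\kappa(x+b_i)$, and the claim holds for $Tc$.

From \eqref{lower} and \eqref{upper} we get
\begin{equation}\label{twosided}
\kappa Ra\le e_i(a)\le\kappa(Ra+W_i),\qquad g_i(a)\ge\lambda a+y_i-\kappa W_i=\lambda a+\frac{\lambda W_i-(PW)_i}R .
\end{equation}
The slopes of $Q_i$ are at most $\bar q$, and by \eqref{mean} they are at least $\kappa R/\lambda$. This proves (a).

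By \eqref{lower}, $x_1^*\ge M_1\big((y_1+\kappa(y_j-y_1))_j\big)\ge y_1+k$, because $y_n>y_1$ and $P_{1n}>0$. Together with $x_1^*\le y_n/\lambda$, this gives $k\le a^*\le C$. Next consider the limiting value $R=1/\beta$, at which $\lambda=1$. The vector $W$ is not constant, since $y$ is not. If $W_i$ is its largest entry, then $W_i-(PW)_i>0$. By continuity and \eqref{twosided}, $g_i(a)\ge\lambda a+k$ for this $i$ and all $R$ close to $1/\beta$. Hence $\bar a\ge k/(1-\lambda)$.

It follows that $g_1(\bar a)\ge\lambda\bar a-C\ge\max\{y_n,a^*\}$ when $R_1$ is close enough to $1/\beta$. If $g_j(\bar a)=\bar a$, then $0<(1-\lambda)\bar a\le g_j(0)\le y_n$. So \eqref{overlap} holds, and (b) is proved.

For (c), stationarity and \eqref{def:Q} give
\[
\E\Big[e_{i_0}(a_0)^{-\gamma}-Q_{i_0}(a_1)^{-\gamma}\Big]=(1-\beta R)\,\E\big[e_{i_0}(a_0)^{-\gamma}\big]\le(1-\beta R)\,y_1^{-\gamma}.
\]
The integrand on the left is nonnegative by \eqref{euler}. On the event $\{a_0=0,\ i_0=1\}$ it equals $y_1^{-\gamma}-(x_1^*)^{-\gamma}\ge k$. So this event has probability at most $C(1-\beta R)$.

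Given $X$, choose an integer $m$, independent of $R$, with $ma^*\ge X$. If $a_0\le X$ and $i_0=\dots=i_m=1$, then $a_m=0$. Therefore
\[
p^{m+1}\,\PP(a_0\le X)\le\PP(a_m=0,\ i_m=1)\le C(1-\beta R).
\]
Thus $a_0\to\infty$ in probability as $R\uparrow1/\beta$, and $A=\E a_0\to\infty$.
\end{proof}

\end{document}
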